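\documentclass[10pt,conference]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dP}{\mathrm{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ep}{\epsilon}
\newcommand{\CNIC}{C_{\mathtt{NIC}}}
\newcommand{\CSE}{C_{\mathtt{SE}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Simple Proof of the Secret Key Capacity of a Multipleaccess Channel With Public Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tyagi and Watanabe showed that the secret key (SK) capacity of a symmetric multipleaccess channel (MAC) with public feedback is $R_f^*$, the largest equal rate at which the two senders can transmit with feedback. We give a short, self-contained proof, which applies to every MAC, symmetric or not. For the lower bound, the receiver hides its observations along a random path in a public tree of decoys, and the path is the SK. For the upper bound, any SK protocol is turned into a MAC code of the same length, whose decoder replays the protocol. Neither half relies on a source coding, channel coding or privacy amplification theorem. The same two arguments give the SK capacity under source emulation.
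\end{abstract}

\section{Introduction}

Why should the rate of a \emph{secret key} (SK) generated over a secure \emph{multipleaccess channel} (MAC) with public feedback be a rate of ordinary message transmission? We answer with two elementary conversions, one from keys to codes and one from codes to keys. They show that the best SK rate for every MAC is
\begin{align*}
R_f^* = \max\{R : (R,R)\in \mathcal{C}_{\mathtt{MACFB}}\},
\end{align*}
where $\mathcal{C}_{\mathtt{MACFB}}$ is the feedback capacity region under the average error criterion. We write $R^*$ for the corresponding rate without feedback.

The model is due to Csisz\'ar and Narayan \cite{CN13}, who achieved the SK rate $R^*$. Tyagi and Watanabe \cite{TW13} proved that $R_f^*$ cannot be exceeded if only the receiver speaks between transmissions, and that it is achieved if the MAC is symmetric. Their converse passes through an entropy inequality for fractional partitions \cite{CN08} and an $n$-letter formula for $R_f^*$, which rests on the MAC coding theorem of Ahlswede and Liao. Their scheme symmetrizes a feedback code, compresses the feedback by Slepian--Wolf coding, and extracts a key by the balanced coloring lemma \cite{CN04}. See \cite{NT16} for an account of such methods, and \cite{GK} for upper bounds in a more general model.

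Our proof needs none of these steps. Beyond basic properties of entropy, it uses only the inequalities of Markov, Fano and Hoeffding. In the scheme, a single operation both delivers the feedback and produces the key, and secrecy comes from a product formula. Starting copies of a code at staggered times takes the place of symmetry. To our knowledge, the result for asymmetric MACs is new.

Both conversions build on earlier ideas. Publishing a sample at a secret position among independent decoys, and keeping the position as the key, is the one-way key distillation method of Khatri, Kaur, Guha and Wilde \cite{KKGW}; see also \cite{Wil26}. It descends from position-based coding \cite{AJW}, and its error analysis is Shannon's random coding argument \cite{Sha57}. We make it interactive by replacing the list with a tree, which resembles the trees with a distinguished spine in \cite{LPP}. The test used by our decoder is adapted from the reduction of hypothesis testing to SK agreement in \cite{TW15}. We use that test to build a code directly.

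Section \ref{s.results} states the results. The two conversions occupy Sections \ref{s.key-code} and \ref{s.code-key}, and are applied in Sections \ref{s.upper} and \ref{s.lower}. Section \ref{s.discussion} comments on the proofs.

\section{Problem Formulation and Main Results}\label{s.results}

We use the model of \cite{CN13,TW13}. Logarithms are to base $2$, $h$ is the binary entropy, and $[k]=\{1,\dots,k\}$.

Let $W:\cX_1\times\cX_2\to\cX_3$ be a memoryless MAC with finite alphabets. Terminals $1$ and $2$, the senders, choose its inputs, and terminal $3$ sees its output. The terminals hold mutually independent random variables (rvs) $U_1,U_2,U_3$. For $t\in[n]$, they first hold an interactive public discussion $F_t$. Sender $i$ then transmits $X_{it}=X_{it}(U_i,F^t)$, and terminal $3$ receives $X_{3t}$. A last discussion $F_{n+1}$ follows. Each public message is discrete, and is a function of the earlier messages and of what its speaker has observed so far. There is no limit on its length.

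An eavesdropper sees only $\bF=(F_1,\dots,F_{n+1})$. With $Z=(U_3,X_3^n)$, the terminals compute the estimates $K_1(U_1,\bF)$, $K_2(U_2,\bF)$ and $K_3(Z,\bF)$. An rv $K$ with values in $\cK$ is an \emph{$\ep$-SK} if
\begin{align}
&\dP(K_1=K_2=K_3=K)\ge 1-\ep, \label{e.agree}\\
&s_{in}(K;\bF):=\log|\cK|-H(K\mid\bF)\le\ep. \label{e.secret}
\end{align}

\begin{definition}
A rate $R$ is achievable if, for each $\ep>0$ and all large $n$, some protocol yields an $\ep$-SK with $\log|\cK|\ge nR$. The supremum of the achievable rates is denoted by
\begin{itemize}
\item $C$, if all protocols are allowed;
\item $\CNIC$ (\emph{no input communication}), if only terminal $3$ may speak in $F_2,\dots,F_n$;
\item $\CSE$ (\emph{source emulation}), if $F_2,\dots,F_n$ are constant.
\end{itemize}
In all three cases $F_1$ and $F_{n+1}$ are unrestricted.
\end{definition}

The main result of \cite{TW13} is that $\CNIC\le R_f^*$ for every MAC, with equality when $\cX_1=\cX_2$ and $W(x_3|x_1,x_2)=W(x_3|x_2,x_1)$. We prove the following.

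\begin{theorem}\label{t.main}
For every MAC, $\CNIC=R_f^*$.
\end{theorem}

The same proof recovers the other capacity result of \cite{TW13}, whose lower bound is from \cite{CN13}.

\begin{theorem}\label{t.SE}
For every MAC, $\CSE=R^*$.
\end{theorem}

As in \cite{TW13}, the lower bounds are proved under the strong secrecy condition \eqref{e.secret}, while the upper bounds assume only the weak condition $s_{in}(K;\bF)\le n\ep$.

A MAC is in Willems class if one of its inputs is a function of the other input and the output. For such MACs, Csisz\'ar and Narayan \cite{CN13} proved that $C\le R_f^*$. This bound is used only for the next statement, which follows from it and Theorem \ref{t.main} because $\CNIC\le C$.

\begin{corollary*}
For every MAC in Willems class, and in particular for the adder MAC, $C=R_f^*$.
\end{corollary*}

\section{From a Secret Key to a MAC Code}\label{s.key-code}

The rules of a protocol assign a transcript and three estimates to \emph{every} triple $(u_1,u_2,z)$, whether or not the channel can produce that triple. We call this computation a \emph{replay}. The triples whose transcript is $f$ form a product set
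\begin{align}
A_1(f)\times A_2(f)\times A_3(f), \label{e.rect}
\end{align}
where $A_i(f)$ consists of the observations on which terminal $i$, given the preceding messages of $f$, would send each of its own messages in $f$. This is the familiar rectangle property of communication complexity. It holds for $F_1$ alone as well.

\begin{lemma}\label{l.key-code}
Let a protocol with $n$ transmissions and no input communication yield an rv $K$ satisfying \eqref{e.agree}. For every $\gamma>0$, there is a feedback code of length $n$, with $m=\lceil 2^{-2\gamma}|\cK|\rceil$ messages for each sender, whose average error probability is at most
\begin{align}
\ep+\frac{s_{in}(K;\bF)+1}{\gamma}+2^{3-\gamma}. \label{e.code-error}
\end{align}
For a source emulation protocol, the code uses no feedback.
\end{lemma}

\begin{proof}
\emph{The test.} Put $\theta=2^{\gamma+1}/|\cK|$. Call $\kappa\in\cK$ \emph{heavy for $f$} if, for $i=1$ or $i=2$,
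\begin{align*}
\dP\big(K_i(U_i,f)=\kappa \,\big|\, U_i\in A_i(f)\big)>\theta,
\end{align*}
the left side being $0$ if the condition has probability $0$. For each $f$, at most $2/\theta=2^{-\gamma}|\cK|$ values are heavy. Let $\alpha$ be the probability that $K$ is heavy for $\bF$. Conditioning on the indicator of this event gives
\begin{align*}
H(K\mid\bF)\le 1+\log|\cK|-\alpha\gamma,
\end{align*}
so $\alpha\le(s_{in}(K;\bF)+1)/\gamma$.

Say that a triple \emph{passes} if its replay gives three equal estimates whose value is not heavy for the replayed transcript. Then $(U_1,U_2,Z)$ fails with probability at most $\ep+\alpha$. Fix a value $(f_1,u_3)$ of $(F_1,U_3)$ given which this bound still holds. By the rectangle property, given this value, $U_1$ and $U_2$ are independent, and the law $\mu_i$ of $U_i$ is its original law conditioned on a set $B_i$. Moreover, $A_i(f)\subseteq B_i$ for every $f$ that begins with $f_1$.

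\emph{The code.} Draw independent codewords $S_i(a)\sim\mu_i$ for $i=1,2$ and $a\in[m]$. To send message $a$, sender $i$ acts as terminal $i$ with $U_i=S_i(a)$. It can do so because $F^t$ is a function of $f_1$, $u_3$ and the feedback $X_3^{t-1}$. Under source emulation, $F^t$ depends on $f_1$ alone. The decoder sets $z=(u_3,X_3^n)$ and outputs $(a,b)$ if this is the only pair for which $(S_1(a),S_2(b),z)$ passes.

\emph{The error.} The triple of the transmitted pair has the conditional law of $(U_1,U_2,Z)$ given $(f_1,u_3)$. It therefore fails with probability at most $\ep+\alpha$.

Now take a pair $(a,b)$ that is wrong in $r\in\{1,2\}$ coordinates. Condition on $z$ and on the two transmitted codewords. The $r$ unsent codewords of the pair are still independent with laws $\mu_i$, and the replayed transcript begins with $f_1$. Condition further on this transcript being $f$. By \eqref{e.rect}, the unsent codewords remain independent, and each now has the law of $U_i$ given $U_i\in A_i(f)$. The value $\kappa=K_3(z,f)$ is fixed. If it is heavy, the triple fails. If not, each unsent codeword gives the estimate $\kappa$ with probability at most $\theta$. Hence the pair passes with probability at most $\theta^r$.

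Since $(m-1)\theta\le2^{1-\gamma}$, the probability that some wrong pair passes is at most
\begin{align*}
2(m-1)\theta+(m-1)^2\theta^2\le 2^{3-\gamma}.
\end{align*}
Thus \eqref{e.code-error} bounds the error averaged over the codebooks, and so also the error of some fixed codebook.
\end{proof}

\section{From a Feedback Scheme to a Secret Key}\label{s.code-key}

In a \emph{feedback scheme} with $L$ rounds, the senders hold independent finite-valued rvs $U_1,U_2$. In round $j$, sender $i$ transmits a block of fixed length that is a function of $(U_i,Y^{j-1})$. Here $Y_j$ is the block of outputs in round $j$. Set
\begin{align*}
\imath_{ij}=\log\frac{\dP_{U_i|Y^j}(U_i\mid Y^j)}{\dP_{U_i|Y^{j-1}}(U_i\mid Y^{j-1})}.
\end{align*}
Throughout this section, subscripted distributions refer to this scheme. Conditional distributions given null events are fixed arbitrarily.

\begin{lemma}\label{l.code-key}
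Given a feedback scheme and positive integers $k_1,\dots,k_L$, suppose that
\begin{align}
p:=\sum_{i=1}^2\sum_{j=1}^L\bE\min\big\{1,(k_j-1)2^{-\imath_{ij}}\big\}\le\frac12. \label{e.p}
\end{align}
Then there is a protocol with the same number of transmissions, in which only terminal $3$ speaks, that yields a key $K$ uniform on $\cK=[k_1]\times\dots\times[k_L]$ with
\begin{align*}
&\dP(K_1=K_2=K_3=K)\ge1-p,\\
&s_{in}(K;\bF)\le h(p)+p\log|\cK|.
\end{align*}
If the inputs of the scheme do not depend on its outputs, the protocol can be taken to be a source emulation.
\end{lemma}

\begin{proof}
\emph{The protocol.} Consider the tree whose nodes at depth $j$ are the sequences $v^j\in[k_1]\times\dots\times[k_j]$. Terminal $3$ privately picks a uniform leaf $K=K_3=(V_1,\dots,V_L)$. After round $j$, it publishes a label $y(v^j)$ for every node at depth $j$. The node $V^j$ is labeled with the block just received. Every other node is labeled with a \emph{decoy}, drawn independently from
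\begin{align*}
\dP_{Y_j|Y^{j-1}}\big(\,\cdot\mid y(v^1),\dots,y(v^{j-1})\big).
\end{align*}

Each sender walks down the tree from the root. In round $j$, sender $i$ reads the labels $y^{j-1}$ on its path so far and transmits as the scheme prescribes for feedback $y^{j-1}$. When the new labels appear, it moves to a child whose label $y$ maximizes the \emph{score}
\begin{align*}
\dP_{U_i|Y^j}(U_i\mid y^{j-1},y).
\end{align*}
The leaf it reaches is $K_i$. If the inputs ignore the feedback, all labels can be published after the last transmission, which is a source emulation.

\emph{A guided run.} Run the protocol again with the same randomness and channel noise, but now place both senders at the correct node $V^{j-1}$ before each round $j$. In this run $(U_1,U_2,Y^L)$ has the law of the feedback scheme and is independent of $K$. Let $\bF'$ be its transcript, and let $E$ be the event that a sender makes a wrong move in it. The two runs coincide until the first wrong move. So outside $E$ we have $\bF=\bF'$ and $K_1=K_2=K_3=K$.

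\emph{Recoverability.} In the guided run, given $(K,U_i,Y^j)$, each of the $k_j-1$ siblings of $V^j$ has a label with law $\dP_{Y_j|Y^{j-1}}(\cdot\mid Y^{j-1})$. Its expected score is therefore $\dP_{U_i|Y^{j-1}}(U_i\mid Y^{j-1})$. The score of $V^j$ is $2^{\imath_{ij}}$ times this number. By Markov's inequality, a given sibling scores at least as high as $V^j$ with conditional probability at most $2^{-\imath_{ij}}$. The union bound gives $\dP(E)\le p$.

\emph{Secrecy.} In the guided run, the labels on the path to $K$ have law $\dP_{Y^L}=\prod_j\dP_{Y_j|Y^{j-1}}$, so they follow the same rule as the decoys. Given $K$, a labeling of the whole tree thus has probability
\begin{align*}
\prod_{j=1}^L\prod_{v^j}\dP_{Y_j|Y^{j-1}}\big(y(v^j)\mid y(v^1),\dots,y(v^{j-1})\big).
\end{align*}
This does not depend on $K$, so $\bF'$ is independent of $K$. Since $K$ is uniform and $\bF=\bF'$ outside $E$,
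\begin{align*}
s_{in}(K;\bF)&=I(K\wedge\bF)\\
&\le I(K\wedge\bF')+H(\mathbf{1}_E)+I(K\wedge\bF\mid\bF',\mathbf{1}_E)\\
&\le h(p)+p\log|\cK|.\qedhere
\end{align*}
\end{proof}

\section{Upper Bounds}\label{s.upper}

Let $R>0$ be achievable with no input communication, under weak secrecy, and let $0<\eta<R/2$. For any $\ep>0$ and all large $n$, Lemma \ref{l.key-code} with $\gamma=n\eta$ gives a feedback code with at least $2^{n(R-2\eta)}$ messages for each sender and error probability at most
\begin{align*}
\ep+\frac{\ep}{\eta}+\frac1{n\eta}+2^{3-n\eta}.
\end{align*}
As $\ep$ is arbitrary, $R-2\eta\le R_f^*$. Letting $\eta\to0$ proves $\CNIC\le R_f^*$. Under source emulation the code uses no feedback, so $\CSE\le R^*$. \qed

\section{Lower Bounds}\label{s.lower}

Let $R,\eta>0$ satisfy $R+3\eta<R_f^*$. By Fano's inequality, some feedback code, of length $\ell$ and with independent uniform messages $M_1,M_2$, satisfies
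\begin{align}
I(M_i\wedge X_3^\ell)\ge\ell(R+2\eta),\quad i=1,2. \label{e.fano}
\end{align}
Fix this code. For $i=1,2$ and $t\in[\ell]$, the rv
\begin{align*}
T_{it}=\log\frac{\dP_{M_i|X_3^t}(M_i\mid X_3^t)}{\dP_{M_i|X_3^{t-1}}(M_i\mid X_3^{t-1})}
\end{align*}
takes finitely many values, so $|T_{it}|\le c$ for a constant $c$. By the chain rule, $\sum_t\bE\, T_{it}=I(M_i\wedge X_3^\ell)$.

For $N\ge\ell$, run $N^2$ independent copies of the code, in $N$ batches of $N$ copies. The copies in batch $b$ make their $t$th transmission in round $b+t-1$. This is a feedback scheme with $N+\ell-1$ rounds and $\ell N^2$ transmissions, in which $U_i$ is the list of all the messages of sender $i$.

Call round $j$ \emph{full} if $\ell\le j\le N$. In a full round, for each $t\in[\ell]$, exactly $N$ copies make their $t$th transmission. Since the copies are independent, $\dP_{U_i|Y^j}$ is a product over the copies. Hence $\imath_{ij}$ is a sum of $N\ell$ independent terms, $N$ of them distributed as $T_{it}$ for each $t$. By \eqref{e.fano}, its mean is at least $N\ell(R+2\eta)$ for \emph{both} senders. Hoeffding's inequality \cite{Hoe63} gives
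\begin{align*}
\dP\big(\imath_{ij}<N\ell(R+\eta)\big)\le e^{-N\ell\eta^2/(2c^2)}.
\end{align*}

Apply Lemma \ref{l.code-key} with $k_j=\lceil2^{N\ell R}\rceil$ in the full rounds and $k_j=1$ in the others. Only the full rounds contribute to \eqref{e.p}, so
\begin{align*}
p\le2N\big(e^{-N\ell\eta^2/(2c^2)}+2^{-N\ell\eta}\big).
\end{align*}
Also,
\begin{align*}
(N-\ell+1)N\ell R\le\log|\cK|\le N(N\ell R+1).
\end{align*}
Thus $p\to0$ and $h(p)+p\log|\cK|\to0$ as $N\to\infty$, and $K$ is an $\ep$-SK for all large $N$.

Given $n$ channel uses, take $N=\lfloor\sqrt{n/\ell}\rfloor$ and send fixed symbols in the spare uses. The SK rate tends to $R$ as $n\to\infty$. Since $R$ can be any positive number below $R_f^*$, we get $\CNIC\ge R_f^*$. Starting instead from a code without feedback gives $\CSE\ge R^*$. This completes the proofs of Theorems \ref{t.main} and \ref{t.SE}. \qed

\section{Discussion}\label{s.discussion}

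The role of symmetry in \cite{TW13} can be seen from Section \ref{s.lower}. If all copies of the code advance together, each round is limited by the sender that learns less about the output in that round. The key length per copy is then
\begin{align*}
\sum_{t=1}^{\ell}\min_{i}I(M_i\wedge X_{3t}\mid X_3^{t-1}).
\end{align*}
Symmetry is one way to make the two terms in each minimum equal. Staggering instead puts all $\ell$ steps into every full round, which moves the minimum outside the sum.

The decoy tree has a cost. It needs randomization at the receiver and exponentially long public messages, whereas the scheme in \cite{TW13} communicates at a finite rate. The model permits both, so the theorems are unaffected. We do not address whether $C=R_f^*$ for every MAC: Lemma \ref{l.key-code} needs each sender to compute the discussion between transmissions from the feedback.

Finally, the proofs carry over to $d$ senders, with $R_f^*$ and $R^*$ defined by the rate tuple $(R,\dots,R)$. In Lemma \ref{l.key-code}, take $\theta=d\,2^{\gamma}/|\cK|$. A tuple that is wrong in $r$ coordinates again passes with probability at most $\theta^r$, so the last term of \eqref{e.code-error} becomes $(1+d\,2^{-\gamma})^d-1$. In Lemma \ref{l.code-key}, the sum in \eqref{e.p} runs over all $d$ senders.

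\end{document}
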